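\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\bf On Kovrijkine's estimates for periodizations of functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Kovrijkine's theorems comparing the $L^2$-norm of a
function on $\R^d$ with that of its periodizations over the rotated integer
lattices, in the full range $1\le p<\frac{2d}{d+2}$. A single Gaussian takes the
place of the dyadic decompositions and of the method of stationary phase. A
separate remark extends the theorems to $p=\frac{2d}{d+2}$.
\end{abstract}

{\bf 0. Introduction.}

To a function $f\in L^1(\R^d)$ and a rotation $\rho\in SO(d)$ we attach the
periodization
$$g_\rho(x)=\sum_{\nu\in\Z^d}f(\rho(x-\nu)),$$
which is integrable on $[0,1]^d$. We measure this family by two quantities,
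possibly infinite,
$$G^2=\int_{SO(d)}\|g_\rho\|_2^2\,d\rho,\qquad
G_0^2=\int_{SO(d)}\|g_\rho-\hat g_\rho(0)\|_2^2\,d\rho,$$
where $d\rho$ is the Haar measure of mass one.

Such families come from the Steinhaus tiling problem. M.~Kolountzakis and
T.~Wolff \cite{KW} showed that for $d\ge3$ an integrable function with constant
periodizations agrees almost everywhere with a continuous function, which rules
out measurable Steinhaus sets. O.~Kovrijkine \cite{K1} then compared $G$ with
$\|f\|_2$ for general $f$. Our aim is a simpler proof of his four theorems.

{\bf Theorem 1}: {\it if $d\ge4$, $f\in L^1(\R^d)$ and $G<\infty$, then
$f\in L^2(\R^d)$ and
$$\|f\|_2\le C_d\,(G+\|f\|_1).$$}

The converse needs one more dimension.

{\bf Theorem 1}$'$: {\it if $d\ge5$ and $f\in L^1(\R^d)\cap L^2(\R^d)$, then
almost every $g_\rho$ belongs to $L^2([0,1]^d)$ and
$$G\le C_d\,(\|f\|_2+\|f\|_1).$$}

Once the constant term of $g_\rho$ is removed, other norms can stand in for
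$\|f\|_1$.

{\bf Theorem 2}: {\it if $d\ge4$, $1\le p<\frac{2d}{d+2}$,
$f\in L^1(\R^d)\cap L^p(\R^d)$ and $G<\infty$, then $f\in L^2(\R^d)$ and
$$\|f\|_2\le C_{d,p}\,(G_0+\|f\|_p)\le C_{d,p}\,(G+\|f\|_p).$$}

{\bf Theorem 2}$'$: {\it if $d\ge5$, $1\le p<\frac{2d}{d+2}$ and
$f\in L^1(\R^d)\cap L^2(\R^d)$, then almost every $g_\rho$ belongs to
$L^2([0,1]^d)$ and
$$G_0\le C_{d,p}\,(\|f\|_2+\|f\|_p).$$}

We keep the outline of \cite{K1}, which builds on \cite{KW}: express $G$ through
spherical means of $|\hat f|^2$, count lattice points on spheres, apply Poisson
summation in the square of the radius, and interpolate. The work in \cite{K1}
lies in four lemmas bounding the nonzero frequencies of the Poisson formula. They
use a dyadic decomposition of the radius, a splitting of the space variable, the
asymptotics of the Fourier transform of surface measure, and stationary phase
expansions on $\R$ and on $\R^d$. The sequel \cite{K2} uses the same machinery,
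and we know of no other proof. (The subject is taken up again in \cite{K3}, which
we have not been able to consult.)

Our observation is that none of this machinery is needed if the radius is cut off
by a Gaussian. Each term of the Poisson formula is then a quadratic form in $f$
whose kernel is known exactly: it is the heat kernel at a complex time. The four
lemmas are replaced by the standard dispersive estimate for the Schr\"odinger
equation, whose short proof is included. As in \cite{K1}, we quote the classical
bounds for sums of squares. The first of the final remarks shows that even these
require only Jacobi's four-square formula.

\bigskip
{\bf 1. Case $p=1$.}

Throughout, $d\ge4$, $f\in L^1(\R^d)$ and
$\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The positive constants $c$ and $C$
depend only on $d$ and $p$. Recall that the identities of Parseval and Plancherel
hold for all integrable functions, the two sides being finite or infinite
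together.

Proof of {\bf Theorems 1} and {\bf 1}$'$:

Let $\sigma$ be the surface measure on $S^{d-1}$. Put $h(t)=0$ for $t\le0$ and
$$h(t)=\frac12\,t^{\frac d2-1}\int_{S^{d-1}}|\hat f(\sqrt t\,\omega)|^2\,
d\sigma(\omega)\qquad\text{for }t>0.$$
Since $\hat f$ is bounded and continuous and $d>2$, the function $h$ is
continuous on all of $\R$ and grows at most polynomially. For
$\operatorname{Re}z>0$ define
\begin{equation}\label{Phi}
\Phi(z)=\int_{\R^d}|\hat f(\xi)|^2e^{-\pi z|\xi|^2}d\xi
=\int_{\R}h(t)e^{-\pi zt}dt;
\end{equation}
the integrals agree by polar coordinates. Finally, set
$$S_0=\sum_{n\text{ even}}h(n),\qquad S_1=\sum_{n\text{ odd}}h(n),\qquad
E=\sup_{\eps>0}\sum_{\nu\in\Z\setminus\{0\}}|\Phi(\eps+i\nu)|.$$

{\bf Lemma 1} {\it We have $E\le C\|f\|_1^2$, and for $b=0,1$
\begin{equation}\label{compare}
\|f\|_2^2\le 2S_b+E,\qquad 2S_b\le\|f\|_2^2+E.
\end{equation}}

Proof of {\bf Lemma 1}:

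For $\operatorname{Re}z>0$ the inverse Fourier transform of $e^{-\pi z|\xi|^2}$
is the Gaussian $k_z(x)=z^{-d/2}e^{-\pi|x|^2/z}$. Since
$\operatorname{Re}\frac1z>0$,
\begin{equation}\label{kernel}
\|k_z\|_\infty\le|z|^{-d/2}.
\end{equation}
Writing out $|\hat f|^2$ in \eqref{Phi} as a double integral and using Fubini's
theorem, we find
\begin{equation}\label{form}
\Phi(z)=\int_{\R^d}(k_z*f)(x)\,\overline{f(x)}\,dx.
\end{equation}
Hence $|\Phi(\eps+i\nu)|\le|\nu|^{-d/2}\|f\|_1^2$ for $\nu\ne0$, and so
$E\le C\|f\|_1^2$.

For $\eps>0$ the series
$$P_\eps(t)=2\sum_{n\in\Z}h(t+2n)\,e^{-\pi\eps(t+2n)}$$
converges locally uniformly, so $P_\eps$ is a continuous function of period $2$.
By \eqref{Phi} its Fourier coefficients are
$$\frac12\int_0^2P_\eps(t)e^{-\pi i\nu t}dt=\Phi(\eps+i\nu),\qquad\nu\in\Z.$$
We have just seen that they are absolutely summable. Thus $P_\eps$ equals its
Fourier series at every point, and
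$$|P_\eps(b)-\Phi(\eps)|\le E.$$
As $\eps\downarrow0$, monotone convergence gives $P_\eps(b)\uparrow2S_b$ and
$\Phi(\eps)\uparrow\|\hat f\|_2^2=\|f\|_2^2$. This proves \eqref{compare}.
\hfill$\square$

It remains to relate $S_0$ and $S_1$ to the periodizations. Let $r_d(n)$ be the
number of $m\in\Z^d$ with $|m|^2=n$. We have $\hat g_\rho(m)=\hat f(\rho m)$, and
$\rho m$ is uniformly distributed on the sphere of radius $|m|$. Integrating
Parseval's identity over $\rho$ therefore gives
\begin{equation}\label{parseval}
G^2=|\hat f(0)|^2+G_0^2,\qquad
G_0^2=\frac2{\sigma(S^{d-1})}\sum_{n\ge1}\frac{r_d(n)}{n^{\frac d2-1}}\,h(n).
\end{equation}
For $n\ge1$ we have the classical bounds (see \cite{Gr}, or Remark 1 below)
\begin{equation}\label{squares}
r_d(n)\ge c\,n^{\frac d2-1}\quad(d\ge4,\ n\text{ odd}),\qquad
r_d(n)\le C\,n^{\frac d2-1}\quad(d\ge5).
\end{equation}
So $S_1\le CG_0^2$ when $d\ge4$, and $G_0^2\le C(S_0+S_1)$ when $d\ge5$.
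Together with \eqref{compare} this yields
\begin{align}
\|f\|_2^2&\le CG_0^2+E&&(d\ge4),\label{direct}\\
G_0^2&\le C(\|f\|_2^2+E)&&(d\ge5).\label{inverse}
\end{align}
Since $E\le C\|f\|_1^2$ and $G_0^2\le G^2\le G_0^2+\|f\|_1^2$, inequality
\eqref{direct} gives {\bf Theorem 1} and \eqref{inverse} gives
{\bf Theorem 1}$'$. In the latter, $G<\infty$ forces $\|g_\rho\|_2<\infty$ for
almost every $\rho$.\hfill$\square$

\bigskip
{\bf 2. Case $1\le p<\frac{2d}{d+2}$.}

Proof of {\bf Theorems 2} and {\bf 2}$'$:

In both theorems $f\in L^1\cap L^p$. By \eqref{direct} and \eqref{inverse} it is
enough to show that
\begin{equation}\label{Ep}
E\le C\|f\|_p^2.
\end{equation}
Convolution with $k_z$ maps $L^1$ to $L^\infty$ with norm at most $|z|^{-d/2}$,
by \eqref{kernel}. It maps $L^2$ to $L^2$ with norm at most $1$, because
$|e^{-\pi z|\xi|^2}|\le1$. By \eqref{form}, H\"older's inequality and the
Riesz--Thorin theorem,
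$$|\Phi(z)|\le\|k_z*f\|_{p'}\|f\|_p\le|z|^{-\alpha}\|f\|_p^2,\qquad
\alpha=d\Bigl(\frac1p-\frac12\Bigr).$$
The hypothesis $p<\frac{2d}{d+2}$ says exactly that $\alpha>1$. Therefore
$E\le\sum_{\nu\ne0}|\nu|^{-\alpha}\|f\|_p^2=2\zeta(\alpha)\|f\|_p^2$.
\hfill$\square$

All four theorems are now proved.

\bigskip
{\bf Final remarks}: 1. The bounds \eqref{squares} are usually read off from the
Hardy--Littlewood asymptotic formula. For completeness we deduce them from
Jacobi's formula (see \cite{H})
$$r_4(m)=8\sum_{q\mid m,\ 4\nmid q}q,\qquad m\ge1.$$
It gives $r_4(n)\ge8n$ for odd $n$. The identity
$r_{d+1}(n)=\sum_{k^2\le n}r_d(n-k^2)$ carries each of the two bounds from $d$ to
$d+1$; for the lower one, keep only the even $k$ with $k^2\le n/2$. Thus only the
upper bound for $d=5$ is left.

For $1\le m\le n$, pairing the divisors $q$ and $m/q$ shows that
$$r_4(m)\le16\,n\sum_{q\mid m,\ q\le\sqrt n}\frac1q.$$
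Let $N(q)$ be the number of solutions of $k^2\equiv n$ modulo $q$. When
$q\le\sqrt n$, a residue class modulo $q$ has at most $3\sqrt n/q$ members in
$[-\sqrt n,\sqrt n]$. Hence
$$r_5(n)\le2+\sum_{k^2<n}r_4(n-k^2)\le2+48\,n^{3/2}\sum_{q\ge1}\frac{N(q)}{q^2}.$$
If $k$ and $k+u$ are both solutions, then $2uk\equiv-u^2\pmod q$, which for a
given $u$ leaves at most $2\gcd(u,q)$ residues $k$. Since $q$ has at most
$2\sqrt q$ divisors,
$$N(q)^2\le2\sum_{u=1}^q\gcd(u,q)\le2\sum_{s\mid q}s\cdot\frac qs\le4q^{3/2}.$$
So $\sum N(q)q^{-2}\le2\zeta(\frac54)$, and $r_5(n)\le Cn^{3/2}$.

2. It is asked in \cite{K1} whether {\bf Theorems 2} and {\bf 2}$'$ persist for
$\frac{2d}{d+2}\le p<\frac{2d+2}{d+3}$. We can treat the left endpoint, though
not the rest of this interval. The argument adapts the atomic decomposition proof
of the endpoint Strichartz estimate by M.~Keel and T.~Tao \cite{KT}. A related
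square-sum bound for the Schr\"odinger flow at discrete times appears in
M.~Goldberg's paper (\cite{Go}, Lemma 14).

{\bf Proposition 1.} {\it Inequality \eqref{Ep}, and with it {\bf Theorems 2} and
{\bf 2}$'$, remains true for $p=\frac{2d}{d+2}$.}

Proof of {\bf Proposition 1}:

Let $f^*$ be the decreasing rearrangement of $|f|$ and let $a_j=f^*(2^{j-1})$ for
$j\in\Z$. Restricting $f$ to the sets $\{a_{j+1}<|f|\le a_j\}$, we write
$f=\sum a_ju_j$ in $L^1$, where $|u_j|\le1$ and $u_j$ vanishes off a set of
measure at most $2^j$. The numbers $A_j=2^{j/p}a_j$ satisfy
$\sum A_j^p\le4\|f\|_p^p$. As $p\le2$, this implies $\sum A_j^2\le C\|f\|_p^2$.

Fix $\eps>0$ and $j\ge l$. Put $M=2^{(j+l)/d}$,
$\eta=\eta_{jl}=2^{-|j+l|/d}+2^{-|j-l|/d}$ and
$$\beta_\nu=2^{-\frac{j+l}2}\,\Bigl|\int\hat u_j(\xi)\overline{\hat u_l(\xi)}\,
e^{-\pi(\eps+i\nu)|\xi|^2}d\xi\Bigr|,\qquad\nu\ne0.$$
We claim that
\begin{equation}\label{beta}
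\beta_\nu\le(M/|\nu|)^{d/2},\qquad\sum_{\nu\ne0}\beta_\nu^2\le CM\eta.
\end{equation}
The first bound follows from \eqref{kernel} and the polarized form of
\eqref{form}. If $M<1$ it implies the second, since then $M^d\le M^2\le M\eta$.
If $M\ge1$, consider the functions $e_\nu=\hat u_l\,e^{\pi i\nu|\xi|^2}$. By
Plancherel's identity, and by \eqref{kernel} and \eqref{form} with
$\operatorname{Re}z\downarrow0$,
$$|\langle e_\nu,e_\mu\rangle|\le\min\bigl(2^l,\ 4^l|\nu-\mu|^{-d/2}\bigr).$$
The absolute row sums of this Gram matrix are at most $C2^l(1+2^{2l/d})$. By
Schur's test, $\sum|\langle w,e_\nu\rangle|^2\le C2^l(1+2^{2l/d})\|w\|_2^2$ for
every $w\in L^2$. Taking $w=\hat u_j\,e^{-\pi\eps|\xi|^2}$, for which
$\|w\|_2^2\le2^j$, we get $\sum\beta_\nu^2\le C(1+2^{2l/d})=CM\eta$. This proves
\eqref{beta}.

Let $\lambda=\eta^{-1/(d-1)}$. Apply the Cauchy--Schwarz inequality and the
second bound in \eqref{beta} for $0<|\nu|\le\lambda M$, and the first bound for
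$|\nu|>\lambda M$. The result is
$$\sum_{\nu\ne0}\beta_\nu\le CM\bigl((\lambda\eta)^{\frac12}
+\lambda^{1-\frac d2}\bigr)\le CM\eta^\delta,\qquad\delta=\frac{d-2}{2d-2}.$$
The same holds for $j<l$, by complex conjugation. Now expand $f=\sum a_ju_j$ in
\eqref{form} and note that $2^{(j+l)/2}M=2^{(j+l)/p}$. The symmetric matrix
$(\eta_{jl}^\delta)$ has bounded row sums, so
$$E\le C\sum_{j,l}\eta_{jl}^\delta A_jA_l\le C\sum_jA_j^2\le C\|f\|_p^2.$$
\hfill$\square$

\end{document}
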